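\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\B{\mathcal B}
\def\F{\mathcal F}
\def\Law{\mathcal L}
\def\sH{\mathsf H}
\def\Ind{{\rm Ind}}
\def\ber{{\rm ber}}
\def\pd{{\rm pd}}
\def\pubd{{\rm pubd}}
\def\bfA{{\bf A}}
\def\eps{\varepsilon}

\begin{document}

\title{Family independence and the Bernoulli property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a family $\F_\ber$ of subsets of $\Z_+$ and show that a measurable dynamical system is $\F_\ber$-independent if and only if its natural extension is a Bernoulli shift. This family is also the exact threshold for existence: if a family $\F$ consists of sets of positive upper Banach density, then a non-trivial invertible $\F$-independent system exists if and only if the block family of $\F$ contains $\F_\ber$.

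The density assumption cannot be removed, and the example showing this disproves the product conjecture of Huang, Li and Ye. We also determine all families $\F$ that admit a non-trivial minimal $\F$-independent topological system.
\end{abstract}

\maketitle

\section{Introduction}

A {\it measurable dynamical system} (m.d.s.) $(X,\B,\mu,T)$ is a measure-preserving map of a Lebesgue probability space, not necessarily invertible. A {\it topological dynamical system} (t.d.s.) $(X,T)$ is a continuous surjection of a compact metric space. A set $S\subseteq\Z_+$ is an {\it independence set} for a tuple $\bfA=(A_1,\dots,A_k)$ of subsets of $X$ if
\[
\bigcap_{j\in J}T^{-j}A_{s(j)}
\]
has positive measure (for a t.d.s., is nonempty) for all finite $J\subseteq S$ and all $s\in\{1,\dots,k\}^J$. These sets form a collection $\Ind(\bfA)$. Given a family $\F$ of subsets of $\Z_+$, the system is {\it $\F$-independent of order $k$} if $\Ind(\bfA)$ meets $\F$ for every $k$-tuple of sets of positive measure (of nonempty open sets). It is {\it $\F$-independent} if this holds for all $k$.

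Glasner and Weiss \cite{GW95} used such sets to recognize K-automorphisms, and Kerr and Li \cite{KL1,KL2} developed a general theory of them. Huang, Li and Ye \cite{HLY} asked which dynamical property corresponds to each family. For m.d.s.\ they proved that the infinite sets correspond to weak mixing, that the sets of positive density correspond to completely positive entropy (c.p.e.), and that the syndetic sets admit only the trivial system. They also excluded non-trivial minimal \{syndetic\}-independent t.d.s., and conjectured that $\F$-independence of m.d.s.\ always passes to products. Their results leave open where, between positive density and syndeticity, non-trivial systems cease to exist, and which systems are the last to remain.

We answer both questions. Let $\F_\ber$ be the family generated by the typical return time sets of Bernoulli shifts to sets of positive measure (Definition~\ref{berdef}). Let $\F_\pubd$ be the family of sets of positive upper Banach density, and let $b\F$ be the block family of $\F$. Our results are the following.
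\begin{enumerate}
\item An m.d.s.\ is $\F_\ber$-independent if and only if its natural extension is a Bernoulli shift. Order $2$ suffices, and for ergodic systems so does order $1$ (Theorem~\ref{main}).
\item For $\F\subseteq\F_\pubd$, a non-trivial invertible $\F$-independent m.d.s.\ exists if and only if $\F_\ber\subseteq b\F$ (Theorem~\ref{threshold}). An invertible m.d.s.\ is then $\F$-independent exactly when it has c.p.e.\ and is $\F$-independent of order $1$ (Corollary~\ref{orders}).
\item The existence criterion fails for general $\F$, and the product conjecture is false (Theorem~\ref{example} and Corollary~\ref{product}).
\item For any $\F$, a non-trivial minimal $\F$-independent t.d.s.\ exists if and only if, for every $N$, some member of $\F$ is $N$-separated and not piecewise syndetic (Theorem~\ref{minimal}).
\end{enumerate}
Since there are non-Bernoulli K-automorphisms \cite{O73}, the first result shows that independence sets distinguish systems inside the class K, although they only record which intersections are null. We have not decided whether the necessity of $\F_\ber\subseteq b\F$ in (2) extends to non-invertible systems.

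Two tools are developed for (1). The first is a stationary form of the Sauer--Shelah lemma, which produces an independence set as a factor of the system. It builds on the description of shattered sets by monomial bases \cite{Sm,ARS} and on the partition exchange property of bases \cite{GM}. The second is a zero-one law: a K-process is Bernoulli if its blocks of every length can be guessed from Bernoulli shifts with probability bounded below. The closest earlier result is Rudolph's theorem on finite extensions of Bernoulli shifts \cite{Ru}. Our proof owes the idea of repeatedly improving a partial matching to his work, and the use of conditionings of small information to the theory of extremality (see \cite{MS,Au}). Weiss \cite{W} recently proved that non-Bernoulli partitions are open and dense in every ergodic non-Bernoulli system of positive entropy. We need the stronger obstruction of a set with no Bernoulli subset at all. The construction for (4) adapts the one behind the Glasner--Weiss theorem on interpolation sets for minimal systems \cite{GW83}; see also \cite{GTWZ,KLMPR}.

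Section 2 introduces $\F_\ber$ and collects background. Section 3 reduces tuples to single sets in systems with c.p.e. The remaining measurable results are proved in Section 4, and the topological one in Section 5. The Appendix contains the proof of the zero-one law.

We write $[n]=\{0,\dots,n-1\}$, and $x_I$ for the restriction of a word $x$ to $I$. The symbols $\Law$, $H$ and $I(\cdot\,;\cdot)$ denote law, entropy and mutual information, and $\sH(t)=-t\log t-(1-t)\log(1-t)$. The transportation distance for the normalized Hamming metric is $\bar d$. All transformations are denoted by $T$. Results of \cite{HLY} are numbered as in the arXiv version.

\section{Preliminary}

A {\it family} is a nonempty collection of infinite subsets of $\Z_+$ that is closed under taking supersets. A set $S$ belongs to the {\it block family} $b\F$ if there is $F\in\F$ such that every finite subset of $F$ has a translate inside $S$. The family generated by the sets of positive density is $\F_\pd$.

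The collection $\Ind(\bfA)$ is closed under subsets and translations, and contains a set as soon as it contains its finite subsets. Hence $\F$ and $b\F$ define the same notion of independence \cite[Proposition 3.7]{HLY}.

A {\it Bernoulli shift} is a two-sided i.i.d.\ process with a standard base, possibly trivial or of infinite entropy. An m.d.s.\ is {\it Bernoulli} if its natural extension is isomorphic to a Bernoulli shift.

\begin{de}\label{berdef}
Let $C$ be a set of positive measure in a Bernoulli shift. A set $S\subseteq\Z_+$ is a {\it Bernoulli set for $C$} if the sequence $1_S$ is generic for the law of $(1_C\circ T^n)_{n\ge0}$. The family generated by all Bernoulli sets is $\F_\ber$.
\end{de}

Clearly $\F_\ber\subseteq\F_\pd$. The ergodic theorem and the definition of a generic point give the following.

\begin{lem}\label{berlem}
For almost every $y$, the set $\{n\ge0:T^ny\in C\}$ is a Bernoulli set for $C$ and belongs to $\Ind(C)$. If $S$ is any Bernoulli set for $C$, every finite member of $\Ind(C)$ has a translate inside $S$.
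\end{lem}

We use the following known results.

\begin{thm}\label{known}
\begin{enumerate}
\item (Ornstein \cite{O74}.) Bernoulli shifts of equal entropy are isomorphic. Their factors are Bernoulli, as is any system generated by an increasing sequence of Bernoulli factors. A finite-valued stationary process $\xi$ generates a Bernoulli shift if it is {\it very weak Bernoulli}, that is, if for every $\eps>0$ there is $m$ such that
\[
\E\,\bar d\big(\Law(\xi_{[m]}\mid\xi_{[-l,0)}),\Law(\xi_{[m]})\big)<\eps\quad\text{for all }l\in\N.
\]
\item (Sinai \cite{Si}.) An invertible ergodic m.d.s.\ has every Bernoulli shift of smaller entropy as a factor.
\item (Austin \cite{Au}.) For every $\eps>0$, an invertible ergodic m.d.s.\ is the product of a system of entropy less than $\eps$ and a Bernoulli shift.
\item (Thouvenot \cite{Th}.) Let $Z$ be invertible and ergodic and let $B$ be a Bernoulli shift, both of finite entropy. Every factor of $Z\times B$ containing $Z$ is isomorphic to $Z\times B'$ for a Bernoulli shift $B'$.
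\item (Marton \cite{Ma}.) For probability measures $\beta$ on a finite set $\Gamma$ and $\sigma$ on $\Gamma^n$, one has $\bar d(\sigma,\beta^n)^2\le D(\sigma\|\beta^n)/2n$, where $D$ is relative entropy.
\item (See \cite[Theorem 6.5]{HLY}.) In an m.d.s.\ with c.p.e., $h(T^n,\alpha)\to H(\alpha)$ for every finite partition $\alpha$.
\end{enumerate}
\end{thm}

We end the section with some linear algebra. Let $k\ge2$, let $\Lambda=[k]$, viewed as a set of real numbers, and let $I$ be finite. For $a\in\Lambda^I$ put
\[
x^a=\prod_{i\in I}x_i^{a_i},\qquad S(a)=\{i\in I:a_i=k-1\}.
\]
A set $G\subseteq\Lambda^I$ {\it shatters} $S$ if $\{x_S:x\in G\}=\Lambda^S$. Call $M\subseteq\Lambda^I$ a {\it basis for $G$} if the monomials $x^a$, $a\in M$, restrict to a basis of the space of real functions on $G$. In that case $|M|=|G|$. The basis is {\it shattering} if $G$ shatters $S(a)$ for all $a\in M$. Note that $\Lambda$ is a shattering basis for $\Lambda$, and that a product of bases is a basis for the product set.

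\begin{lem}\label{basis}
Let $M$ be a basis for $G$, and let $G_1,\dots,G_p$ partition $G$. There are a partition $M_1,\dots,M_p$ of $M$ and injections $\phi_j:M_j\to\Lambda^I$ such that $\phi_j(a)\le a$ coordinatewise and $\phi_j(M_j)$ is a shattering basis for $G_j$. In particular, every nonempty subset of $\Lambda^I$ has a shattering basis.
\end{lem}

\begin{proof}
Expand the nonzero determinant of $(x^a)_{x\in G,a\in M}$ along the blocks of rows $G_j$. Some term is nonzero, which gives a partition in which $M_j$ is a basis for $G_j$.

Suppose that $a\in M_j$ and that $G_j$ misses a pattern $s$ on $S(a)$. The polynomial
\[
\prod_{i\in S(a)}\ \prod_{v\in\Lambda\setminus\{s_i\}}(x_i-v)\cdot\prod_{i\notin S(a)}x_i^{a_i}
\]
vanishes on $G_j$. So on $G_j$ the monomial $x^a$ is a combination of monomials $x^b$ with $b\le a$ and $b\ne a$. One of these lies outside the span of the other basis elements, and we replace $a$ by that $b$. The sum of the degrees decreases, so finitely many replacements give a shattering basis.
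\end{proof}

\section{Independence: systems of completely positive entropy}

By \cite[Theorem 6.2]{HLY}, in a system with c.p.e.\ every tuple of sets of positive measure has an independence set of positive density. In this section we show that these can be taken to be return time sets of the system itself.

\begin{thm}\label{reduction}
An invertible m.d.s.\ $X$ has c.p.e.\ if and only if for every tuple $\bfA$ of sets of positive measure there is $C\subseteq X$ of positive measure with $\Ind(C)\subseteq\Ind(\bfA)$.
\end{thm}

Together with \cite[Theorem 6.2]{HLY}, this immediately extends the equivalence of order $2$ with all orders to every subfamily of $\F_\pubd$.

\begin{cor}\label{orders}
Let $\F\subseteq\F_\pubd$. For an invertible m.d.s.\ $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is $\F$-independent.
\item $X$ is $\F$-independent of order $2$.
\item $X$ has c.p.e.\ and is $\F$-independent of order $1$.
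\end{enumerate}
\end{cor}

The main step is the next proposition. It turns approximate independence into exact independence.

\begin{prop}\label{exact}
For every $k\ge2$ there is $\delta>0$ with the following property. Let $\Theta$ be an invertible, ergodic, non-atomic m.d.s., and let $Y=\Theta\times\Lambda^\Z$, with the uniform product measure on $\Lambda^\Z$. Let $W\subseteq\Theta$ have measure $w>0$, and suppose that
\[
E_i\subseteq\{(\theta,\zeta):\theta\in W,\ \zeta_0=i\}\quad(i\in\Lambda),\qquad\P\Big(\bigcup_iE_i\Big)>(1-\delta)w.
\]
Then $\Ind(C)\subseteq\Ind(E_0,\dots,E_{k-1})$ for some $C\subseteq Y$ of positive measure.
\end{prop}

\begin{proof}
Choose $q\in(0,1/2)$ and then $\delta>0$ so that
\begin{equation}\label{qdelta}
\sH(q)+\sum_{l\ge1}\sH(2\delta^l)<\log\frac{k}{k-1},\qquad\sum_{l\ge1}2\delta^l<q.
\end{equation}

\smallskip\noindent{\bf Step 1: the exceptional set.}
Let $\mathcal N$ be the union of all null sets of the form $\bigcap_{j\in J}T^{-j}E_{s(j)}$, with $J\subseteq\Z$ finite. It is null and invariant. Let $D$ be the set of points of $W\times\Lambda^\Z$ that lie in $\mathcal N$ or in no $E_i$. Cover $D$ by countably many products of a measurable subset of $W$ with a cylinder, of total measure less than $\delta w$. Group these into finite unions $D_1,D_2,\dots$ with $\P(D_m)\le\delta^mw$. Each $D_m$ depends only on $\theta$ and $\zeta_{[-L_m,L_m]}$ for some $L_m$.

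Take a decreasing sequence of sets $V_m\subseteq\Theta$ with $0<(2L_m+1)\P(V_m)\le\delta^mw$. For almost every $\theta$, cutting $\Z$ just before each $n$ with $T^n\theta\in V_m$ partitions it into finite intervals, which we call {\it $m$-intervals}. The $0$-intervals are the singletons. Each $m$-interval is a union of $(m-1)$-intervals.

Add to $D_m$ all $(\theta,\zeta)$ such that $\theta\in W$ and $T^n\theta\in V_m$ for some $|n|\le L_m$. Now $\P(D_m)\le2\delta^mw$, and whether $T^n(\theta,\zeta)\in D_m$ depends only on $\theta$ and the restriction of $\zeta$ to the $m$-interval containing $n$.

\smallskip\noindent{\bf Step 2: a decreasing sequence of processes.}
Fix $\theta$. For an $m$-interval $I$, the {\it record} of $\zeta\in\Lambda^I$ is the array
\[
\big(1_{D_l}(T^n(\theta,\zeta))\big)_{n\in I,\ 1\le l\le m}.
\]
Let $G_I(e)$ be the set of words with record $e$. We construct an injective map $a\mapsto(e,a^m)$ on $\Lambda^I$, where $e$ is a record and $a^m\in\Lambda^I$, with this property: for each record $e$, the words $a^m$ that occur together with $e$ form a shattering basis for $G_I(e)$.

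For $m=0$ the record is empty and $a^0=a$. For $m\ge1$, apply the maps already constructed on the $(m-1)$-intervals in $I$ and concatenate. This gives a pair $(e',a^{m-1})$. The words $a^{m-1}$ that occur with $e'$ form a product of bases. They are therefore a basis for the set of words whose record agrees with $e'$ in the levels $l<m$. That set is partitioned by the sets $G_I(e)$ with $e$ extending $e'$. Lemma~\ref{basis} assigns to $a^{m-1}$ such an $e$ and a word $a^m\le a^{m-1}$, as required.

We always take the lexicographically first choice allowed by the lemma, so the construction is measurable and commutes with the shift. Writing points of $Y$ as $(\theta,a)$, we obtain stationary processes $a=a^0\ge a^1\ge\cdots$ and $e^1,e^2,\dots$ on $Y$, where $e^l$ is the level $l$ of the record. A record $e$ is assigned to exactly $|G_I(e)|$ words. Hence $\P(e^l_0=1)=\P(D_l)$, and $e^l_0=0$ when $\theta\notin W$. Set
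\[
C=\{(\theta,a):\theta\in W,\text{ and }a^m_0=k-1,\ e^m_0=0\text{ for all }m\ge1\}.
\]

\smallskip\noindent{\bf Step 3: $C$ has positive measure.}
Let $q_m=\P(a^m_0=k-1\mid W)$. By injectivity, $a$ is determined by $\theta,a^m,e^1,\dots,e^m$. Comparing entropies relative to $\Theta$ gives
\begin{align*}
\log k&\le H(a^m_0\mid\Theta)+\sum_{l\le m}H(e^l_0\mid\Theta)\\
&\le(1-w)\log k+w\Big(\sH(q_m)+\log(k-1)+\sum_{l\ge1}\sH(2\delta^l)\Big).
\end{align*}
By \eqref{qdelta}, $\sH(q_m)>\sH(q)$, so $q_m>q$. The events $\{a^m_0=k-1\}$ decrease with $m$. Therefore $\P(C\mid W)\ge q-\sum_l2\delta^l>0$.

\smallskip\noindent{\bf Step 4: independence.}
Let $J\in\Ind(C)$ be finite and nonempty, and let $s\in\Lambda^J$. Take a point $(\theta,a)\in\bigcap_{j\in J}T^{-j}C$ at which the construction is defined. For each $m$ we have $J\subseteq S(a^m)$. By the shattering property there is $\zeta^m\in\Lambda^\Z$ that equals $s$ on $J$ and has the assigned record on every $m$-interval. Thus $T^j(\theta,\zeta^m)\notin D_l$ for $j\in J$ and $l\le m$.

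Each of these conditions involves finitely many coordinates. So a limit point $\zeta$ of $(\zeta^m)$ satisfies $\zeta_J=s$ and $T^j(\theta,\zeta)\notin D$ for all $j\in J$. Hence $(\theta,\zeta)$ lies in $\bigcap_{j\in J}T^{-j}E_{s(j)}$ but not in $\mathcal N$, and this intersection has positive measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
If $\mu(C)>0$, then $\Ind(C)$ meets $\F_\pd$ \cite[Theorem 4.6]{HLY}. So the ``if'' part follows from \cite[Theorem 6.2]{HLY}.

Conversely, let $X$ be non-trivial with c.p.e. Then $X$ is non-atomic, so there is a partition $\alpha=(A_0,\dots,A_{k-1})$ into $k\ge2$ sets of equal measure such that every entry of $\bfA$ contains an atom. It suffices to treat $\alpha$. Passing to the factor it generates, we may assume that $h(X)<\infty$. Let $\delta$ be given by Proposition~\ref{exact}.

Choose $\ell$ with $h(T^\ell,\alpha)>\log(k-1)$. By Theorem~\ref{known}(3) we can write $X=Z\times B$, where $B=(\Gamma^\Z,\beta^\Z)$ has a finite alphabet and $h(Z)$ is so small that
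\[
H(\alpha\mid Z)\ge h(T^\ell,\alpha)-\ell h(Z)>\log(k-1).
\]
For a set of $z$ of positive measure, all $k$ sections $(A_i)_z$ then have positive measure. In particular $h(B)>0$. By martingale convergence there are a set $Z_0\subseteq Z$ of positive measure, $L\in\N$, and words $u_0,\dots,u_{k-1}\in\Gamma^{[-L,L]}$ of positive probability with
\begin{equation}\label{density}
\mu(A_i\mid Z_0\times[u_i])>1-\delta\qquad(i\in\Lambda).
\end{equation}
For a small $p>0$ we have $\beta^{[-L,L]}=\frac pk\sum_i\delta_{u_i}+(1-p)\beta'$, where $\beta'$ is a probability measure.

Let $B_0$ be the Bernoulli shift that carries four independent variables at each site: a fair bit, a coin showing heads with probability $p$, a sample from $\beta'$, and a sample from $\beta$. Call $n$ a {\it marker} if the fair bits starting at $n$ read $10^{2L}$. The windows $[n-L,n+L]$ around the markers are disjoint. Given also $\zeta\in\Lambda^\Z$, define $b\in\Gamma^\Z$ as follows. In the window of a marker $n$, write $u_{\zeta_n}$ if its coin shows heads, and write its sample from $\beta'$ otherwise. Outside these windows use the samples from $\beta$.

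Given the markers, $b$ has law $\beta^\Z$. With $\Theta=Z\times B_0$ we thus have a factor map $\pi:\Theta\times\Lambda^\Z\to X$. Let $W\subseteq\Theta$ be the event that $z\in Z_0$ and that $0$ is a marker showing heads. Given $W$ and $\zeta_0=i$, the point $(z,b)$ has law $\mu(\cdot\mid Z_0\times[u_i])$. By \eqref{density}, Proposition~\ref{exact} applies to
\[
E_i=\pi^{-1}A_i\cap\{\theta\in W,\ \zeta_0=i\}.
\]
It gives a set $C\subseteq Z\times B_0\times\Lambda^\Z$ of positive measure with $\Ind(C)\subseteq\Ind(\alpha)$.

Shrink $C$ so that $0<\sH(\P(C))<h(B)$. By Theorem~\ref{known}(4), the factor generated by $Z$ and $C$ is isomorphic to $Z\times B'$ with $B'$ Bernoulli, and $h(B')\le\sH(\P(C))$. By Sinai's theorem $Z\times B'$ is a factor of $X$. So $X$ contains a set with the same independence sets as $C$.
\end{proof}

\section{Classes of measurable $\F$-independence}

\subsection{Bernoulli systems}

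Here is our main result.

\begin{thm}\label{main}
For an m.d.s.\ $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is Bernoulli.
\item $X$ is $\F_\ber$-independent.
\item $X$ is $\F_\ber$-independent of order $2$.
\item $X$ is ergodic and $\F_\ber$-independent of order $1$.
\end{enumerate}
\end{thm}

By Lemma~\ref{berlem}, the implication (4)$\Rightarrow$(1) has a consequence that does not mention families.

\begin{cor}
An invertible ergodic m.d.s.\ is Bernoulli if and only if every set of positive measure contains a set of positive measure belonging to a Bernoulli factor.
\end{cor}

The proof of Theorem~\ref{main} rests on the following zero-one law, which is proved in the Appendix.

\begin{thm}\label{zeroone}
Let $\xi=(\xi_t)_{t\in\Z}$ be a stationary process with c.p.e.\ and finite alphabet $\Sigma$. Suppose there is $c>0$ such that, for every $M\in\N$, there are a joining of $\xi$ with a Bernoulli shift $Y$ and a measurable map $\psi:Y\to\Sigma^M$ with $\P(\psi=\xi_{[M]})\ge c$. Then $\xi$ is very weak Bernoulli.
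\end{thm}

Two lemmas will supply the maps $\psi$. We identify subsets of $X$ with their lifts to the natural extension $\widetilde X$. For $A\in\B$, let $\kappa(A)$ be the supremum of the measures of sets $C$ in Bernoulli shifts $Y$ for which some joining $\lambda$ of $\widetilde X$ and $Y$ has $\lambda(A^c\times C)=0$. Clearly $\kappa$ is monotone.

\begin{lem}\label{joining}
If $X$ is ergodic and $\F_\ber$-independent of order $1$, then $\kappa(A)>0$ whenever $\mu(A)>0$.
\end{lem}

\begin{proof}
Embedding $X$ in the shift on $[0,1]^{\Z_+}$, we may assume that $X$ is compact and $T$ is continuous. Take a compact $K\subseteq A$ of positive measure consisting of $\mu$-generic points. Some Bernoulli set $S$, for a set $C\subseteq Y$, belongs to $\Ind(K)$. By compactness there is $x$ with $T^nx\in K$ for all $n\in S$. This point is $\mu$-generic.

A limit of empirical measures along the orbit of $(x,1_S)$ is therefore a joining of $\mu$ with the law of $(1_C\circ T^n)_{n\ge0}$. It is carried by the closed set $\{(x',s):x'\in K\text{ or }s_0=0\}$. Pass to natural extensions, and then extend the joining relatively independently to $Y$.
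\end{proof}

\begin{lem}\label{code}
Let $\Sigma$ be finite, $\eps\in(0,1/2)$ and $\eta>0$. There is $\gamma\in(0,1)$ such that the following holds for all large $N$, with $L=\lfloor\gamma N\rfloor$. There are sets $D_w\subseteq[N]$, $w\in\Sigma^L$, with $|D_w|\le2\eps N$, for which the functions
\[
f_{w,i}=1_{D_w+i}-\eps1_{[N]+i}\qquad(w\in\Sigma^L,\ i\in[N])
\]
satisfy $\langle f_{w,i},f_{w',i'}\rangle\le\eta N$ in $\ell^2(\Z)$ whenever $(w,i)\ne(w',i')$.
\end{lem}

\begin{proof}
Put each point of $[N]$ in each $D_w$ independently with probability $\eps$. Each inner product has mean zero. By the bounded differences inequality it exceeds $\eta N$ with probability at most $e^{-\eta^2N/2}$. Likewise $\P(|D_w|>2\eps N)\le e^{-2\eps^2N}$. There are at most $N^2|\Sigma|^{2L}$ conditions of each kind, so a union bound succeeds for small $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
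For (1)$\Rightarrow$(2), apply Theorem~\ref{reduction} to $\widetilde X$ and use Lemma~\ref{berlem}. The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear.

Assume (4), with $X$ non-trivial. Suppose that a set $A$ with $0<\mu(A)<1$ generated a process of zero entropy. That process would be disjoint from every Bernoulli shift \cite{F}, so $\kappa(A)=0$, contrary to Lemma~\ref{joining}. Hence $X$ has c.p.e., and in particular is non-atomic.

Next, there are $\eps,c\in(0,1/2)$ such that
\begin{equation}\label{uniform}
\mu(D)\le2\eps\quad\Longrightarrow\quad\kappa(D^c)>c.
\end{equation}
Otherwise we could find $D_j$ with $\mu(D_j)\le3^{-j}$ and $\kappa(D_j^c)\le3^{-j}$. Then $\bigcap_{j\ge1}D_j^c$ would have positive measure and $\kappa=0$.

Let $\xi$ be the process on $\widetilde X$ defined by a finite partition of $X$, with alphabet $\Sigma$. We verify the hypothesis of Theorem~\ref{zeroone}. Put $\tau=\eps c/2$ and apply Lemma~\ref{code} with $\eta=\tau^2/4$. Given $M$, take $N$ so large that $L-M+1\ge\gamma N/2$.

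Choose $F\in\B$ such that the sets $T^{-j}F$, $j\in[N]$, are disjoint and cover measure at least $1-c/4$. (One can take the points whose first entrance time to a very small set is a positive multiple of $N$.) Define
\[
D=\bigcup_{w\in\Sigma^L}\ \bigcup_{j\in D_w}T^{-j}\big(F\cap\{\xi_{[L]}=w\}\big)\in\B.
\]
Then $\mu(D)\le2\eps$. By \eqref{uniform} there are a Bernoulli shift $Y$, a set $C\subseteq Y$ of measure greater than $c$, and a joining $\lambda$ with $\lambda(D\times C)=0$.

For $y\in Y$ put $s(t)=1_C(T^{-t}y)$ on $[2N]$, and form the list of all $(w,i)$ with $\langle f_{w,i},s\rangle\le-\tau N$. Suppose it has $R$ entries. Summing over the list and applying the Cauchy--Schwarz inequality gives
\[
(R\tau N)^2\le(RN+R^2\eta N)\,2N.
\]
Hence $R\le4/\tau^2$.

Let $F'$ be the set of $(x,y)\in F\times Y$ with $\sum_{t\in[N]}s(t)\ge cN/2$. By invariance,
\[
\frac{3c}4\le\int_{F\times Y}\sum_{t\in[N]}s(t)\,d\lambda\le N\lambda(F')+\frac c2.
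\]
So the disjoint sets $T^iF'$, $0\le i\le L-M$, have total measure at least $\gamma c/8$. For almost every $(x,y)\in T^iF'$, the word $w=\xi_{[-i,L-i)}(x)$ has these properties: $s$ vanishes on $D_w+i$, and $s$ has at least $cN/2$ ones on $[N]+i$. Thus $(w,i)$ is on the list, and $w_{[i,i+M)}=\xi_{[M]}(x)$.

Order each list lexicographically. For some fixed position, the word $w_{[i,i+M)}$ read from the entry in that position equals $\xi_{[M]}$ with probability at least $\gamma c\tau^2/32$. This guess depends only on $y$, and the bound does not depend on $M$.

By Theorem~\ref{zeroone}, every finite partition of $X$ generates a Bernoulli factor of $\widetilde X$. An increasing sequence of such factors generates $\widetilde X$, so (1) follows from Theorem~\ref{known}(1).
\end{proof}

\subsection{Existence of non-trivial $\F$-independent m.d.s.}

\begin{thm}\label{threshold}
For any family $\F$ the following are equivalent:
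\begin{enumerate}
\item $\F_\ber\subseteq b\F$.
\item Every Bernoulli m.d.s.\ is $\F$-independent.
\item Some invertible ergodic m.d.s.\ of positive entropy is $\F$-independent of order $1$.
\end{enumerate}
If $\F\subseteq\F_\pubd$, they are also equivalent to each of the following:
\begin{enumerate}
\item[(4)] Some non-trivial invertible m.d.s.\ is $\F$-independent.
\item[(5)] Some non-trivial invertible m.d.s.\ is $\F$-independent of order $2$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{main} gives (1)$\Rightarrow$(2). The implications (2)$\Rightarrow$(3) and (2)$\Rightarrow$(4)$\Rightarrow$(5) are clear. When $\F\subseteq\F_\pubd$, Corollary~\ref{orders} gives (5)$\Rightarrow$(3).

Let $X$ be as in (3), and let $S$ be a Bernoulli set for $C$; we may assume that the shift containing $C$ is non-trivial. A subset $C'\subseteq C$ of small positive measure generates a Bernoulli factor of entropy less than $h(X)$. By Sinai's theorem this is a factor of $X$. So $\Ind(C')$, and hence $\Ind(C)$, contains some $F\in\F$. By Lemma~\ref{berlem} every finite subset of $F$ has a translate inside $S$. Thus $S\in b\F$.
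\end{proof}

Bernoulli sets need not be piecewise syndetic. To see this, take for each $j$ a Kakutani tower in a non-trivial Bernoulli shift with heights between $N_j$ and $2N_j$, where $\sum_jj/N_j<1$, and remove its first $j$ levels. The typical return times to the remaining set are not piecewise syndetic. Thus Theorem~\ref{threshold} recovers the invertible case of the non-existence theorem for syndetic sets \cite[Theorem 6.9]{HLY}.

\subsection{Sharpness and finite product}

It is natural to expect that conditions (1) and (4) of Theorem~\ref{threshold} are equivalent for every family. They are not.

\begin{thm}\label{example}
There are a family $\F$ with $\F_\ber\not\subseteq b\F$ and a non-trivial invertible m.d.s.\ $X$ that is $\F$-independent.
\end{thm}

\begin{proof}
For a nonempty finite $K\subseteq\Z_+$ put $P_Kf=|K|^{-1}\sum_{g\in K}f\circ T^g$. We take $X$ such that each $P_K$ is a weak limit of operators $f\mapsto f\circ T^n$ with $n\to+\infty$. A standard rank-one construction gives this. At a stage of height $h$ devoted to $K$, cut the tower into $q|K|$ columns, and for each $g\in K$ put $\max K-g$ spacers on $q$ of them. Use each $K$ infinitely often and let $q$ grow rapidly. The required times are $h+\max K$. The choice $K=\{0,1\}$ excludes eigenvalues other than $1$, so $X$ is weakly mixing.

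An {\it equipartition} is a partition into at least two sets of equal measure. Let $(\alpha_j)$ be a sequence of equipartitions that is dense among those of each size, and let $k_j$ be the size of $\alpha_j$. Put $\delta_j=2^{-j}/12$, and choose $d_j$ with $(1-1/k_j)^{d_j}<\delta_j$. Write $\alpha^J=\bigvee_{t\in J}T^{-t}\alpha$.

\smallskip\noindent{\bf Step 1: finite independence sets of bounded diameter.}
There are integers $L_j$ with the following property. For every equipartition $\alpha$, of size $k$, there are $j$ with $k_j=k$ and sets $K,J\subseteq[L_j]$ such that
\begin{equation}\label{cube}
|J|=d_j,\quad|K|=k^{d_j},\quad|K+J|=|K||J|,\quad K+J\in\Ind(\alpha).
\end{equation}
Indeed, fix $j$, and put $k=k_j$ and $\eta=\frac13\log\frac k{k-1}$. For any $N$, weak mixing lets us choose first $K_0$ and then $J_0$, each of size $N$, such that all $N^2$ sums are distinct and $H(\alpha_j^{K_0+J_0})>N^2(\log k-\eta)$. If $\alpha$ has size $k$ and $H(\alpha_j\mid\alpha)<\eta$, then
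\[
H(\alpha^{K_0+J_0})>N^2(\log(k-1)+\eta).
\]
By the Karpovsky--Milman lemma (see \cite[Lemma 6.7]{HLY}), $K_0+J_0$ contains an independence set for $\alpha$ of size at least $c_kN^2$, where $c_k>0$ depends only on $k$. Regard it as a bipartite graph on $K_0$ and $J_0$. If $N$ is large in terms of $j$, the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} gives a complete subgraph $K\times J$ as in \eqref{cube}. Take $L_j>\max(K_0\cup J_0)$.

\smallskip\noindent{\bf Step 2: the family.}
Let $(\beta_i)$ be increasing finite partitions generating $\B$. For each $j$ and each nonempty $K\subseteq[L_j]$, choose positive integers $n_i=n_i(j,K)$ inductively, with $n_{i+1}-n_i\ge L_j$, so that
\begin{equation}\label{weaklimit}
\big\|\E(f\circ T^{n_i}-P_Kf\mid\mathcal A_i)\big\|_1<1/i,\qquad\mathcal A_i=\beta_i\vee\bigvee_{l<i}T^{-n_l}\beta_i,
\end{equation}
whenever $f$ is the indicator of a union of atoms of $\beta_i$. Choose $M_j$ with
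\begin{equation}\label{Mj}
\sum_j2^{L_j}L_j\sum_{M\ge M_j}Me^{-2\delta_j^2M}<\frac12.
\end{equation}
A {\it $j$-comb} is a collection of $M\ge M_j$ intervals $t+n_i(j,K)+[L_j]$, $1\le i\le M$, with $t\in\Z$ and $K$ fixed. Let $\F$ consist of the infinite subsets of $\Z_+$ that meet at least $(1-\delta_j)M$ of the $M$ intervals of some $j$-comb, for some $j$. Clearly $b\F=\F$.

\smallskip\noindent{\bf Step 3: $X$ is $\F$-independent.}
It suffices to treat an equipartition $\alpha$. Take $j,K,J$ as in \eqref{cube}, and put $d=d_j$. There is a set $X_0$ of positive measure on which the points $T^gx$, $g\in K$, lie in distinct atoms of $\alpha^J$. Thus $P_K1_G=k^{-d}$ on $X_0$ for every atom $G$ of $\alpha^J$.

By \eqref{weaklimit} and approximation, $\E(1_G\circ T^{n_i}\mid\mathcal A_i)\to P_K1_G$ in $L^1$ for every $G\in\B$. This remains true after adjoining $X_0$ to $\mathcal A_i$, since $X_0$ is approximated by $\mathcal A_i$-sets. Write $H_0$ for entropy under $\mu(\cdot\mid X_0)$. For any partition $\gamma$ coarser than some $\beta_m$, the chain rule gives
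\[
\liminf_{M\to\infty}\frac1MH_0\Big(\bigvee_{i=1}^MT^{-n_i}\gamma\Big)\ge-\frac1{\mu(X_0)}\int_{X_0}\sum_{G\in\gamma}P_K1_G\log P_K1_G\,d\mu.
\]
Replacing $\gamma$ by $\gamma'$ lowers the left side by at most $H(\gamma\mid\gamma')/\mu(X_0)$, and the right side is continuous in $\gamma$. So the inequality holds for $\gamma=\alpha^J$, where the right side equals $d\log k$.

Consequently, on $I=\bigcup_{i\le M}(n_i+J)$ there are at least $k^{dM}e^{-o(M)}$ $\alpha$-names of positive measure. By Lemma~\ref{basis}, at least this many $a\in\Lambda^I$ have $S(a)\in\Ind(\alpha)$. For a uniformly random $a$, the set $S(a)$ misses the blocks $n_i+J$ independently, each with probability $(1-1/k)^d<\delta_j$. The probability that it misses more than $\delta_jM$ blocks is exponentially small in $M$. Hence, for large $M$, some finite $S\in\Ind(\alpha)$ meets at least $(1-\delta_j)M$ of them.

By \cite[Theorem 6.1]{HLY}, $\alpha^S$ has an infinite independence set $S'$. We may assume that its gaps exceed $\max S$. Then $S+S'\in\Ind(\alpha)\cap\F$.

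\smallskip\noindent{\bf Step 4: a Bernoulli set outside $\F$.}
Let $(u_t)_{t\in\Z}$ be independent and uniform on $[0,1]$. For all $j$ and $t$ with $u_t<3\delta_j/L_j$, delete $t+[2L_j]$ from $\Z$. A given point is deleted with probability at most $\sum_j6\delta_j=1/2$.

Call an interval $t+[L_j]$ {\it marked} if $u_{t'}<3\delta_j/L_j$ for some $t'\in(t-L_j,t]$. Marked intervals have been deleted. The intervals of a $j$-comb are marked independently, each with probability at least $1-e^{-3\delta_j}\ge2\delta_j$. By Hoeffding's inequality, at most $\delta_jM$ of its $M$ intervals are marked with probability at most $e^{-2\delta_j^2M}$. Whenever this happens, delete the whole comb.

By \eqref{Mj}, a given point survives both rounds with positive probability. The surviving points of $\Z_+$ therefore almost surely form a Bernoulli set. It meets fewer than $(1-\delta_j)M$ intervals of every $j$-comb of size $M$, so it is not in $b\F=\F$.
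\end{proof}

The example disproves \cite[Conjecture 6.11]{HLY}.

\begin{cor}\label{product}
There are a family $\F'$ and two $\F'$-independent m.d.s.\ whose product is not $\F'$-independent.
\end{cor}

\begin{proof}
Take $\F$ and $X$ from Theorem~\ref{example}, let $B$ be a non-trivial Bernoulli shift, and put $\F'=\F\cup\F_\pd$. Both $X$ and $B$ are $\F'$-independent. By Theorem~\ref{threshold}, some set of positive measure in $B$ has no independence set in $\F$, and $X$ has zero entropy. So some tuple of sets of positive measure in $X$ has no independence set in $\F_\pd$. Lift the set and the tuple to $X\times B$ and concatenate them. The resulting tuple has no independence set in $\F'$.
\end{proof}

\section{Existence of non-trivial minimal $\F$-independent t.d.s.}

In the topological setting no restriction on the family is needed. A set is {\it $N$-separated} if its distinct elements differ by at least $N$.

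\begin{thm}\label{minimal}
For any family $\F$ the following are equivalent:
\begin{enumerate}
\item Some non-trivial minimal t.d.s.\ is $\F$-independent.
\item Some non-trivial minimal t.d.s.\ is $\F$-independent of order $2$.
\item For every $N$ there is an $N$-separated set $S_N\in\F$ that is not piecewise syndetic.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is clear. A system as in (2) is weakly mixing \cite[Theorem 5.1]{HLY}, so it has no periodic points. By \cite[Theorem 5.11]{HLY}, some pair $(U,V)$ of nonempty open sets has no syndetic independence set. It has no piecewise syndetic one either, since those sets form the block family of the syndetic sets. Shrink $U$ so that $U\cap T^{-i}U=\emptyset$ for $0<i<N$. Any member of $\Ind(U,V)\cap\F$ then serves as $S_N$.

Assume (3). We construct decreasing mixing subshifts of finite type $X_m\subseteq\{0,1\}^\Z$ and integers $N_m$ such that:
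\begin{itemize}
\item[(i)] every word of length $m$ in $X_m$ occurs in every point of $X_{m+1}$;
\item[(ii)] for $l\le m$, the set $S_{N_l}$ is an independence set in $X_m$ for the cylinders given by the words of length $l$ in $X_l$.
\end{itemize}
Start with the full shift and $N_1=1$. Given $X_m$, there is $g$ such that pieces of points of $X_m$, prescribed on intervals at mutual distances at least $g$, can always be realized by one point. Let $u$ be a word of $X_m$ containing all its words of length $m$. Let $X_{m+1}$ consist of the points of $X_m$ in which every window of length $R$ contains $u$. It is of finite type and satisfies (i).

For $l\le m$, the set $S_{N_l}+[l]$ is not piecewise syndetic. Its complement therefore contains arbitrarily long intervals with bounded spacing. Any point of $X_m$ can be changed inside these intervals so that $u$ occurs in each. Hence (ii) persists for $l\le m$ when $R$ is large.

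If also $R\ge3(|u|+g)$, then $X_{m+1}$ is mixing. Indeed, a left half-line of $X_{m+1}$ ending in $u$ and a right half-line starting with $u$ can be joined across any gap of length at least $g$, by inserting copies of $u$ separated by gaps of length between $g$ and $2g+|u|$. Thus (ii) holds for $l=m+1$ once $N_{m+1}$ is large.

By (i), $X=\bigcap_mX_m$ is minimal and non-trivial. By (ii) and compactness, $S_{N_l}$ is an independence set for all nonempty cylinders of length $l$ in $X$. This proves (1).
\end{proof}

\section{Appendix}

We prove Theorem~\ref{zeroone}. Let $h$ be the entropy of $\xi$ and put $\mu_n=\Law(\xi_{[n]})$. The objects below depend on $n$, which tends to infinity along a sequence that we refine when necessary. All auxiliary random variables are finite-valued.

A random probability measure $\rho$ on $\Sigma^n$ is {\it admissible} if
\[
\E\rho=\mu_n\quad\text{and}\quad H(\mu_n)-\E H(\rho)=o(n).
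\]
Equivalently, if $\rho$ is a function of $\omega$ and $x$ has law $\rho$ given $\omega$, then $\Law(x)=\mu_n$ and $I(x;\omega)=o(n)$. A random set $U\subseteq[n]$ is {\it slow} if it is a union of $o(n)$ intervals, uniformly, and $\liminf\E|U|/n>0$.

Two words have an {\it $M$-match} at $t$ if $[t,t+M)\subseteq[n]$ and they agree on this interval. For fixed $\rho,\rho',U$, let $m_M(\rho,\rho';U)$ be $1/n$ times the largest expected number of $M$-matches at points of $U$, over all couplings of $\rho$ and $\rho'$. This quantity decreases with $M$, increases with $U$, and is concave in $(\rho,\rho')$. Random measures $\rho,\rho'$ are {\it separated on $U$} if
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\E\,m_M(\rho,\rho';U)=0.
\]

\begin{lem}\label{split}
Suppose that $\xi$ has c.p.e.\ and is not very weak Bernoulli. Let $\rho$ be admissible and $U$ slow, both functions of $\omega$. On an extension of the probability space, and along a subsequence, there are admissible $\sigma,\sigma'$ and a slow $U'\subseteq U$ such that
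\[
\E(\sigma\mid\omega)=\E(\sigma'\mid\omega)=\rho
\]
and $\sigma,\sigma'$ are separated on $U'$.
\end{lem}

\begin{proof}
Put $u=\liminf\E|U|/n$. Since $\xi$ is not very weak Bernoulli, there is $\eps_0>0$ such that for every $m$ some finite past $\pi=\xi_{[-l,0)}$ satisfies
\begin{equation}\label{notvwb}
\E\,\bar d\big(\Law(\xi_{[m]}\mid\pi),\mu_m\big)\ge\eps_0.
\end{equation}
Note that $I(\xi_{[m]};\pi)\le H(\mu_m)-mh$.

\smallskip\noindent{\bf Step 1: two measures at positive distance on $U$.}
Let $x$ have law $\rho$ given $\omega$. Fix $m$, and consider the blocks $I_j=jm+[m]$ contained in $[n]$. Given $\tau>0$, choose $\ell$ with $h(T^{\ell m},\xi_{[m]})>H(\mu_m)-\tau$. For each residue class $\mathcal J$ of indices modulo $\ell$,
\[
\sum_{j\in\mathcal J}I(x_{I_j};\omega)\le|\mathcal J|H(\mu_m)-H\big((x_{I_j})_{j\in\mathcal J}\big)+I(x;\omega)\le\tau|\mathcal J|+o(n).
\]
Hence $\sum_jI(x_{I_j};\omega)=o(n)$. By Pinsker's inequality, the marginals $\rho^j$ of $\rho$ on the blocks satisfy
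\begin{equation}\label{marginals}
\sum_j\E\|\rho^j-\mu_m\|_1=o(n).
\end{equation}

Pass each $x_{I_j}$ independently through the channel $w\mapsto\Law(\pi\mid\xi_{[m]}=w)$, and call the output $y_j$. Put $\omega_1=(\omega,(y_j))$ and $\rho'=\Law(x\mid\omega_1)$. Then $\E(\rho'\mid\omega)=\rho$, and
\begin{equation}\label{info}
I(x;\omega_1)\le I(x;\omega)+\sum_jI(x_{I_j};y_j)\le o(n)+n\big(H(\mu_m)/m-h\big).
\end{equation}

For a law $\nu$ on the support of $\mu_m$, let $\Phi(\nu)=\E\,\bar d(\Law(w\mid y),\nu)$, where $w$ has law $\nu$ and $y$ is the output of the channel. The function $\Phi$ is continuous, and $\Phi(\mu_m)\ge\eps_0$ by \eqref{notvwb}. By convexity of $\bar d$,
\[
\E\big(\bar d((\rho')^j,\rho^j)\mid\omega\big)\ge\Phi(\rho^j).
\]
All but $o(n)$ points of $U$ lie in blocks contained in $U$. Together with \eqref{marginals}, this gives the following: however $\rho$ and $\rho'$ are coupled given $\omega_1$,
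\begin{equation}\label{disagree}
\E\,\#\{\text{disagreements in }U\}\ge(\eps_0u-o(1))n.
\end{equation}
Now let $m$ tend to infinity sufficiently slowly with $n$. Then \eqref{disagree} persists, and \eqref{info} shows that $\rho'$ is admissible.

\smallskip\noindent{\bf Step 2: removing a maximal matching.}
Pass to a subsequence on which $g_M=\lim_n\E\,m_M(\rho,\rho';U)$ exists for every $M$, and put $g=\lim_Mg_M$. Choose $M(n)\to\infty$ so slowly that $\E\,m_{M(n)}(\rho,\rho';U)\to g$. Given $\omega_1$, let $(x,x')$ now denote a coupling of $\rho$ and $\rho'$ that attains $m_{M(n)}$.

Let $V$ be the union of all intervals of length $M(n)$ on which $x$ and $x'$ agree. It has at most $n/M(n)$ components, so $H(V)=o(n)$. Moreover,
\[
\E|U\cap V|\ge(g-o(1))n.
\]
The set $U'=U\setminus V$ contains every disagreement in $U$, so it is slow by \eqref{disagree}.

For fixed $m$, all but $o(n)$ of the blocks $I_j$ lie inside $V$ or inside $V^c$. Therefore
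\[
H(x_V\mid V)+H(x_{V^c}\mid V)\le\frac nmH(\mu_m)+o(n).
\]
Also $H(x\mid\omega_1,V)\ge nh-o(n)$. Letting $m\to\infty$, we conclude that
\begin{equation}\label{across}
I(x_V;x_{V^c}\mid\omega_1,V)=o(n).
\end{equation}
The same holds for $x'$.

Put $\omega_2=(\omega_1,V,x_V)$, and recall that $x_V=x'_V$. Define $z$ by keeping $x_{V^c}$ and resampling the coordinates in $V$, with fresh randomness, from $\Law(x_V\mid\omega_1,V,x_{V^c})$. Then $(\omega_1,V,z)$ has the same law as $(\omega_1,V,x)$. By \eqref{across},
\[
I(z;\omega_2)=I(x;\omega_1,V)+I(x_{V^c};x_V\mid\omega_1,V)=o(n).
\]
So $\sigma=\Law(z\mid\omega_2)$ is admissible, and $\E(\sigma\mid\omega_1)=\rho$. Its marginal on $V^c$ is $\Law(x_{V^c}\mid\omega_2)$. Define $\sigma'$ from $x'$ in the same way. Then $\E(\sigma'\mid\omega_1)=\rho'$, and hence $\E(\sigma'\mid\omega)=\rho$.

Fix $M$. Given $\omega_2$, take a coupling attaining $m_M(\sigma,\sigma';U')$, and overwrite both words on $V$ by $x_V$. The new words have laws $\Law(x\mid\omega_2)$ and $\Law(x'\mid\omega_2)$. Given $\omega_1$, they therefore form a coupling of $\rho$ and $\rho'$. No $M$-match has been destroyed, and all but $Mn/M(n)$ points of $U\cap V$ are $M$-matches. Thus
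\[
g_M\ge g+\limsup_n\E\,m_M(\sigma,\sigma';U').
\]
Letting $M\to\infty$ shows that $\sigma$ and $\sigma'$ are separated on $U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeroone}]
By approximation, and after halving $c$, we may assume that each $Y$ is a finite-valued i.i.d.\ process and each $\psi$ depends on finitely many coordinates. Passing to an ergodic component, we may also assume that the joinings are ergodic.

Suppose that $\xi$ is not very weak Bernoulli. For every $r$ there are admissible $\rho_1,\dots,\rho_r$ that are pairwise separated on a slow set $U$, all being functions of one variable $\omega$. For $r=1$ take $\rho_1=\mu_n$ and $U=[n]$. To pass from $r$ to $r+1$, use Lemma~\ref{split} to replace $\rho_r$ by $\sigma,\sigma'$ and $U$ by $U'$. By concavity and monotonicity of $m_M$, the new measures are separated on $U'$ from each $\rho_i$ with $i<r$.

Take $r\ge2/c$. Fix $M$, with its joining, its i.i.d.\ process $b$ of marginal $\beta$, and its map $\psi$. Given $\omega$, let $x^i$ have law $\rho_i$, and draw $b^i$ from $\Law(b_{[n]}\mid\xi_{[n]}=x^i)$. Then $(x^i,b^i)$ has the law of $(\xi_{[n]},b_{[n]})$, and
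\[
\E\,D\big(\Law(b^i\mid\omega)\,\|\,\beta^n\big)=I(b^i;\omega)\le I(x^i;\omega)=o(n).
\]
By Theorem~\ref{known}(5) we can couple all the pairs $(x^i,b^i)$, given $\omega$, with a single word $b^*$ of law $\beta^n$, so that each $b^i$ differs from $b^*$ in $o(n)$ places on average.

Let $G_i$ be the set of $t$ with $\psi(T^tb^i)=x^i_{[t,t+M)}$, ignoring boundedly many $t$ near the ends of $[n]$. By the mean ergodic theorem, the density of $G_i$ in a long block is close in $L^1$ to a constant that is at least $c$, uniformly in the position of the block. Up to $o(n)$ points, $U$ is a union of such blocks. Hence
\[
\E|G_i\cap U|\ge c\,\E|U|-o(n).
\]
Since $\psi$ has a finite window, the same bound holds for the set $G_i^*$ defined with $b^*$ in place of $b^i$.

At each $t\in G_i^*\cap G_j^*$ the words $x^i$ and $x^j$ have an $M$-match. A point belonging to $p$ of the sets $G_i^*$ belongs to at least $p-1$ of their pairwise intersections. It follows that
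\[
\sum_{i<j}\E\,m_M(\rho_i,\rho_j;U)\ge(rc-1)\frac{\E|U|}n-o(1)\ge\frac{\E|U|}n-o(1).
\]
This holds for every $M$, while $\liminf\E|U|/n>0$. That contradicts the separation of the measures $\rho_i$.
\end{proof}

\end{document}
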